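\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Squeezing and Gromov hyperbolicity]{Gromov hyperbolicity of domains whose squeezing function tends to one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bracci and Gaussier asked whether a bounded domain in $\C^n$ whose squeezing function tends to one at the boundary must be Gromov hyperbolic for the Kobayashi distance. We show that the answer is no in every dimension, even if the boundary is real-analytic and strictly pseudoconvex away from a single point. We also show that the answer is yes if the boundary is Lipschitz.
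\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain. By a \emph{chart of size $s$} at $x\in\Omega$ we mean an injective holomorphic map $f:\Omega\to\B^n$ with $f(x)=0$ and $s\B^n\subset f(\Omega)$. The squeezing function is
\begin{equation}
S_\Omega(x):=\sup\{s:\text{there is a chart of size $s$ at $x$}\}.
\end{equation}
Let $k_\Omega$ and $\kappa_\Omega$ be the Kobayashi distance and metric, normalized by $k_\D(0,t)=\artanh t$. The domain is \emph{Gromov hyperbolic} if there is a constant $C$ such that $k=k_\Omega$ satisfies
\begin{multline}\label{four}
k(x_1,x_3)+k(x_2,x_4)\\
\leq\max\{k(x_1,x_2)+k(x_3,x_4),\ k(x_1,x_4)+k(x_2,x_3)\}+C
\end{multline}
for all $x_1,\dots,x_4\in\Omega$. The unit ball has this property. If
\begin{equation}\label{limit}
\lim_{x\to b\Omega}S_\Omega(x)=1,
\end{equation}
then larger and larger pieces of $\Omega$ are almost isometric to pieces of the ball. Bracci and Gaussier \cite{BG} asked whether \eqref{limit} implies that $\Omega$ is Gromov hyperbolic, and they expected a positive answer.

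Strictly pseudoconvex domains of class $C^2$ satisfy \eqref{limit} (see \cite{DGZ}, \cite{KZ}), and they are Gromov hyperbolic by Balogh--Bonk \cite{BB}. For boundaries of class $C^{2,\alpha}$, condition \eqref{limit} forces strict pseudoconvexity. This was proved by Zimmer \cite{Zimmer1} for convex domains and recently by Qin \cite{Qin} for pseudoconvex domains, so the answer is yes in that class. By an example of Forn\ae ss--Wold \cite{FW}, this reasoning is no longer available in class $C^2$. For convex domains one may instead use affine rescaling, see \cite{Zimmer2}. Our first result is that the general answer is no.

\begin{theorem}\label{example}
For every $n\geq1$ and $\epsilon>0$ there is a bounded domain $\Omega\subset\C^n$ such that
\begin{itemize}
\item[(i)] $S_\Omega>1-\epsilon$ on $\Omega$, and $\lim_{x\to b\Omega}S_\Omega(x)=1$,
\item[(ii)] $b\Omega$ is real-analytic and strictly pseudoconvex except at one point,
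\item[(iii)] $\Omega$ is not Gromov hyperbolic.
\end{itemize}
\end{theorem}

Our second result is that very little regularity is needed to restore the expected answer. We call $b\Omega$ \emph{$L$-Lipschitz} if near each boundary point, in suitable orthonormal real coordinates, $\Omega$ is the region above the graph of an $L$-Lipschitz function.

\begin{theorem}\label{lipschitz}
For every $n\geq1$ and $L\geq1$ there is an $\epsilon>0$ with the following property. If $\Omega\subset\C^n$ is a bounded domain with $L$-Lipschitz boundary, and $S_\Omega>1-\epsilon$ outside a compact subset of $\Omega$, then $\Omega$ is Gromov hyperbolic. Moreover, the identity map extends to a homeomorphism from $\overline\Omega$ onto the Gromov compactification of $\Omega$.
\end{theorem}

A biholomorphism preserves \eqref{limit} and is an isometry, so it extends to the Gromov compactifications. This gives the following.

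\begin{corollary}
Let $F:\Omega\to\Omega'$ be a biholomorphism between bounded domains with Lipschitz boundary. If $\Omega$ satisfies \eqref{limit}, then $F$ extends to a homeomorphism $\overline\Omega\to\overline{\Omega'}$.
\end{corollary}

Infinitely connected plane domains satisfying \eqref{limit} were constructed earlier by Arosio--Forn\ae ss--Shcherbina--Wold \cite{AFSW}, as complements of Cantor sets; see Remark \ref{betti}. We pass from the plane to $\C^n$ with the operator of Roper--Suffridge \cite{RS}. The proof of Theorem \ref{lipschitz} studies inward translations in charts of size close to one. Qin \cite{Qin} used that device to exclude analytic curves from $C^2$ boundaries and to determine the growth of the Bergman kernel. The new ingredient here is a contraction estimate which needs only a cone condition, Lemma \ref{contraction}. Two lemmata are proved in Section \ref{lemmata}, and Section \ref{problems} lists what remains open.

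\section{The construction}

We will use the following facts throughout. If $f$ is a chart of size $s$ at $x$, and $|f(z)|<s$, then
\begin{gather}
\artanh|f(z)|\leq k_\Omega(x,z)\leq\artanh(|f(z)|/s),\label{chart1}\\
\kappa_{\B^n}(f(z);df_zv)\leq\kappa_\Omega(z;v)\leq\kappa_{s\B^n}(f(z);df_zv).\label{chart2}
\end{gather}
The inequalities on the left hold for all $z\in\Omega$. Hence the open Kobayashi ball of radius $\artanh s$ about $x$ lies in the contractible set $f^{-1}(s\B^n)$, and the closed balls of smaller radius are compact. Also $S_\Omega\geq\dist(\cdot,b\Omega)/\diam\Omega$. So if $S_\Omega$ is bounded away from zero outside a compact set, then $k_\Omega$ is complete (cf.\ \cite{Yeung}). By the Hopf--Rinow theorem all closed balls are then compact, and any two points are joined by a geodesic.

\subsection{The construction in the plane}

We remove from $\D$ a sequence of discs which are very large and very far apart in the Poincar\'e metric. Near any given point the resulting domain will look like a single thin annulus.

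Fix a large integer $N$, and set
\[
\alpha_1=1,\qquad \beta_j=\alpha_j+2(N+j),\qquad \alpha_{j+1}=\beta_j+2(N+j+1).
\]
Let $\Delta_j$ be the closed disc which has the interval $[\tanh\alpha_j,\tanh\beta_j]$ as a diameter. It is a closed $k_\D$-ball of radius $N+j$ with real center, and
\begin{equation}\label{apart}
k_\D(\Delta_i,\Delta_j)\geq2(N+j)\qquad(i\neq j).
\end{equation}
The discs converge to the point $1$. We set
\[
D:=\D\setminus\bigcup_j\Delta_j,\qquad A_j:=\D\setminus\Delta_j,\qquad r_j:=\tanh(N+j).
\]
The domain $A_j$ is conformally the annulus $\{r_j<|\zeta|<1\}$. By Ng--Tang--Tsai \cite{NTT}, the squeezing function of this annulus is $\max\{|\zeta|,r_j/|\zeta|\}$. So $S_{A_j}\geq\sqrt{r_j}$, and $S_{A_j}$ tends to one at $bA_j$.

\begin{lemma}\label{plane}
We have $S_D\geq r_1^{3/2}$ on $D$, and $\lim_{z\to bD}S_D(z)=1$.
\end{lemma}

\begin{proof}
Given $z\in D$, let $j=j(z)$ be the index of a disc $\Delta_j$ which is $k_\D$-nearest to $z$. Let $d(z)$ be the $k_{A_j}$-distance from $z$ to the union of the other discs. By \eqref{apart}, each of the other discs has $k_\D$-distance at least $N+j$ from $z$, so $d(z)\geq N+j$. By \eqref{chart1}, a chart of size $s$ for $A_j$ at $z$ restricts to a chart of size $s\tanh d(z)$ for $D$. Therefore
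\begin{equation}\label{planeest}
S_D(z)\geq S_{A_j}(z)\tanh d(z)\geq r_j^{3/2}.
\end{equation}

Now let $z_m\to z_0\in bD$. If $j(z_m)\to\infty$, then $S_D(z_m)\to1$ by \eqref{planeest}. By passing to subsequences we may therefore assume that $j(z_m)=j$ is constant. Then $z_0$ does not lie on any of the other discs, so $z_0\in bA_j$ and $S_{A_j}(z_m)\to1$. If $z_0\in b\D$, then $d(z_m)\geq k_\D(z_m,\Delta_j)\to\infty$. If $z_0\in b\Delta_j$, then for large $m$ any curve from $z_m$ to another disc crosses the circle $\{k_\D(\cdot,\Delta_j)=1\}$. This circle is compact in $A_j$, so again $d(z_m)\to\infty$. Now use \eqref{planeest}.
\end{proof}

For $n=1$ we take $\Omega=D$, and then (i) and (ii) hold if $N$ is large.

\subsection{The construction in $\C^n$}

Let $n\geq2$. For a bounded plane domain $G$ we set $\rho_G(z):=1/\kappa_G(z;1)$ and
\begin{equation}\label{hat}
\widehat G:=\{(z,z')\in G\times\C^{n-1}:|z'|^2<\rho_G(z)\}.
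\end{equation}
Thus $\widehat\D=\B^n$. If $h$ is a local inverse of a universal covering map $\D\to G$, then
\begin{equation}\label{rho}
\rho_G=(1-|h|^2)/|h'|.
\end{equation}
In particular $-\log\rho_G$ is subharmonic, and $\widehat G$ is pseudoconvex. Our domain is $\Omega:=\widehat D$.

Since $\rho_D\leq\rho_\D$ and $\rho_D\leq\rho_{A_j}$, the function $\rho_D$ tends to zero at $bD$. Hence
\[
b\Omega=\{(z,z'):z\in D,\ |z'|^2=\rho_D(z)\}\cup(bD\times\{0\}).
\]
Let $z_0\in\overline D\setminus\{1\}$. If $U$ is a small disc about $z_0$, then $U\cap D$ is simply connected, so it carries a branch $h$ as in \eqref{rho}. If $z_0\in bD$, then $|h|\to1$ along the circular arc $U\cap bD$. By reflection $h$ extends across this arc, and $h'\neq0$ on the arc by the Hopf lemma. In both cases the map
\[
(z,z')\mapsto\big(h(z),\sqrt{h'(z)}\,z'\big)
\]
is biholomorphic near $\{z_0\}\times\C^{n-1}$, and there $\Omega$ is the preimage of $\B^n$. This proves (ii), the exceptional point being $(1,0)$.

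We also need that $\overline\Omega$ has a Stein neighbourhood basis. Let $G_m=\{z:\dist(z,D)<1/m\}$. Since $\rho_{G_m}>\rho_D$ on $D$, the pseudoconvex domains $\widehat G_m$ contain $\overline\Omega$, and they are uniformly bounded. It suffices to show that any cluster point $(z,z')$ of a sequence $(z_m,z'_m)\in\widehat G_m$ lies in $\overline\Omega$. Let $\pi_m:\D\to G_m$ be a covering map with $\pi_m(0)=z_m$, so that $|\pi_m'(0)|>|z_m'|^2$. A subsequence converges to a map $\pi:\D\to\overline D$ with $\pi(0)=z$ and $|\pi'(0)|\geq|z'|^2$. If $\pi$ is constant, then $z'=0$. Otherwise $\pi$ maps into the interior of $\overline D$, which is $D$, and so $|z'|^2\leq\rho_D(z)$. In either case $(z,z')\in\overline\Omega$.

\subsection{The squeezing function on $\Omega$}

By Lemma \ref{plane} and Lemma \ref{fibre} below, we have $S_\Omega>1-\epsilon$ on $\Omega$ if $N$ is large enough. By the same lemmata, $S_\Omega$ tends to one at every point of $bD\times\{0\}$.

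At the remaining boundary points we apply two known results. Suppose that the closure of a bounded domain has a Stein neighbourhood basis, and that the boundary is smooth and strictly pseudoconvex near a point $p$. By Diederich--Forn\ae ss--Wold \cite[Theorem 1.1]{DFW}, the closure then admits a holomorphic embedding into $\overline{\B^n}$ which sends $p$ to $b\B^n$. Next, suppose that a bounded domain is of class $C^2$ near a boundary point $p$, and lies in a ball whose boundary passes through $p$. Then its squeezing function tends to one at $p$, by \cite{DGZ} or \cite{KZ}. Together these results show that $S_\Omega$ tends to one at every boundary point over $D$. This proves (i).

\subsection{The failure of hyperbolicity}\label{failure}

Let $n\geq1$. By (i), the distance $k=k_\Omega$ is complete and geodesic. Consider the loops in $\Omega$ whose first coordinate has non-zero winding number about the center of $\Delta_j$, and let $m_j$ be the infimum of their Kobayashi lengths. The projection $\Omega\to A_j$ does not increase lengths. Since $A_j$ has a chart of size $r_j$ at every point, any loop in $A_j$ of length less than $N+j$ is contractible. So $m_j\geq N+j$.

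Choose such a loop of length $\ell<m_j+1$. Suppose that two points $x,y$ divide it into arcs of lengths $d\leq\ell/2$ and $\ell-d$. Closing up both arcs by a geodesic from $x$ to $y$, we get two loops, and at least one of them has non-zero winding number. Hence $\ell-d+k(x,y)\geq m_j$, which gives
\[
d-1<k(x,y)\leq d.
\]
If we apply \eqref{four} to four equally spaced points on the loop, we get $\ell-2\leq\ell/2+C$. Thus $N+j\leq2C+4$ for all $j$, which is impossible. This proves (iii), and Theorem \ref{example} follows. \qed

\begin{remark}\label{betti}
The same argument shows that if $\Omega$ satisfies \eqref{limit} and is Gromov hyperbolic, then $H^1(\Omega;\mathbb R)$ is finite dimensional. Indeed, every non-zero class is non-zero on some loop of length less than $2C+5$. By \eqref{limit}, all non-contractible loops that short lie in one compact submanifold with boundary, and the restriction of classes to this submanifold is therefore injective. In particular, the plane domains of \cite{AFSW} which satisfy \eqref{limit} are not Gromov hyperbolic either.
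\end{remark}

\section{Lipschitz domains}

\subsection{Inward translations}

A translation into a domain does not change Euclidean vectors. Our aim is to show that it shrinks their Kobayashi length \emph{exponentially in the Kobayashi distance travelled}, as long as the squeezing function stays close to one. It is essential that we can translate by complex multiples of the direction. For $0<c<1$ we set
\[
\Sigma:=\{\tau\in\C:|\im\tau|<c\re\tau\}.
\]

\begin{lemma}\label{contraction}
For every $n\geq1$ and $0<c<1$ there is an $R\geq1$ with the following property. Let $\Omega\subset\C^n$ be a bounded domain, let $a\in\C^n$, and let $x+sa$, $0\leq s\leq t$, be a segment in $\Omega$. Assume that for every $s\in[0,t]$,
\begin{itemize}
\item[(a)] $S_\Omega(x+sa)>\tanh R$, and
\item[(b)] $z+\tau a\in\Omega$ whenever $k_\Omega(x+sa,z)\leq R$, $\tau\in\Sigma$ and $\re\tau\leq Rt$.
\end{itemize}
Then for all $v\in\C^n$ we have
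\[
\kappa_\Omega(x+ta;v)\leq4\cdot2^{-\Lambda/R}\,\kappa_\Omega(x;v),\qquad\Lambda:=\max_{0\leq s\leq t}k_\Omega(x,x+sa).
\]
\end{lemma}

The proof is given in Section \ref{lemmata}. We take $c=(1+L^2)^{-1/2}$, let $R$ be given by the lemma, and prove Theorem \ref{lipschitz} with $\epsilon=1-\tanh R$. Let $\Omega$ be as in the theorem, and write $k=k_\Omega$, $\kappa=\kappa_\Omega$ and $\delta=\dist(\cdot,b\Omega)$. Recall that $k$ is complete and geodesic. Euclidean balls are denoted by $B(z,r)$.

Cover $b\Omega$ by finitely many Lipschitz coordinate patches, with upward unit vectors $e_i$. In the $i$-th patch, small translations in a direction $e_i+u$ with $|u|<c$ map $\overline\Omega$ into $\Omega$. Let $\chi_i\geq0$ be smooth functions with compact support in the patches, such that $\sum\chi_i\leq1$, with equality near $b\Omega$. Set $V=\sum\chi_ie_i$. Then $V$ is uniformly continuous and $|V|\leq1$. For $x$ near $b\Omega$, translation by $tw$ is the composition of the translations by $t\chi_i(x)(e_i+w-V(x))$. So there is an $r>0$ such that
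\begin{equation}\label{cone}
\begin{gathered}
z+tw\in\Omega\quad\text{whenever}\quad z\in\overline\Omega,\quad\delta(x)<r,\quad|z-x|<r,\\
0<t<r\quad\text{and}\quad|w-V(x)|<c.
\end{gathered}
\end{equation}
We may assume that $S_\Omega>\tanh R$ on $\Omega\cap\{\delta<r\}$.

Call $z\in\Omega$ \emph{good} if the closed Kobayashi ball of radius $R$ about $z$ lies in $B(z,r/2)$, and set $t_0=r/(8R)$. For $\tau\in\Sigma$ we have $|\tau V(x)/\re\tau-V(x)|<c$. Hence \eqref{cone} gives the following.
\begin{itemize}
\item[($*$)] Suppose that $\delta(x)<r/8$, $y\in\Omega$, $|y-x|<r/4$ and $t\leq t_0$. If the segment $y+sV(x)$, $0\leq s\leq t$, consists of good points, then Lemma \ref{contraction} applies to it.
\end{itemize}

\subsection{Kobayashi balls near the boundary}

\begin{lemma}\label{small}
For every $d>0$, the Euclidean diameter of the Kobayashi ball of radius $d$ about $z$ tends to zero as $z\to b\Omega$.
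\end{lemma}

\begin{proof}
Let $E$ be the union of all non-constant holomorphic discs in $b\Omega$, and let $q\in b\Omega\setminus E$. If $\varphi_j:\D\to\Omega$ are holomorphic and $\varphi_j(0)\to q$, then by completeness every limit of the $\varphi_j$ maps into $b\Omega$, and so it is constant. Hence $\inf_{|v|=1}\kappa(z;v)\to\infty$ as $z\to q$. Since $k$ is the integrated form of $\kappa$, the conclusion of the lemma holds as $z\to q$. It remains to show that $E$ is empty.

Suppose not, and let $q^*$ be a point of $\overline E$ of largest norm. By the maximum principle $q^*\notin E$, so all points of $\Omega$ close to $q^*$ are good. There are points of $E$ arbitrarily close to $q^*$. So we can find a point $q$ as close to $q^*$ as we like, and a holomorphic disc $\varphi:\D\to b\Omega\cap B(q,r)$ with $\varphi(0)=q$ and $v:=\varphi'(0)\neq0$. Set $a=V(q)$, and fix $0<t\leq t_0$ such that $q+sa$ is good for $0<s\leq t$. By \eqref{cone} the disc $\varphi+sa$ lies in $\Omega$, so $\kappa(q+sa;v)\leq1$. By ($*$) we get
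\[
\kappa(q+ta;v)\leq4\cdot2^{-k(q+sa,\,q+ta)/R}\qquad(0<s<t).
\]
By completeness the right-hand side tends to zero with $s$. This is impossible, since $\Omega$ is bounded.
\end{proof}

\subsection{Inward rays}

By Lemma \ref{small} we can fix $0<t_1\leq t_0$ such that every $z\in\Omega$ with $\delta(z)<2t_1$ is good. For $x\in\Omega$ and $0\leq t\leq t_1$ we set
\[
x_t:=\begin{cases}x+tV(x)&\text{if }\delta(x)<t_1,\\ x&\text{otherwise.}\end{cases}
\]
By \eqref{cone} we have
\begin{equation}\label{ball}
B(x_t,c(t-s))\subset\Omega\qquad\text{if }\delta(x)<t_1\text{ and }0\leq s<t\leq t_1.
\end{equation}
So $\delta(x_t)\geq ct$ for all $x\in\Omega$. Since also $\delta(x_t)\geq\delta(x_s)-t$, we get
\begin{equation}\label{depth}
\delta(x_t)\geq\tfrac c2\,\delta(x_s)\qquad(s\leq t).
\end{equation}
All endpoints $x_{t_1}$ lie in the compact set $\Omega\cap\{\delta\geq ct_1\}$. We fix a number $M\geq2$ which is at least the Kobayashi diameter of this set.

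\begin{lemma}\label{merge}
For every $d>0$ there is a $C(d)\geq1$ such that if $x,y\in\Omega$, $0\leq s\leq t\leq t_1$ and $k(x_s,y_s)\leq d$, then
\[
k(x_t,y_t)\leq1+C(d)\,2^{-\Lambda/R},\qquad\Lambda:=\max_{s\leq\sigma\leq t}k(x_s,x_\sigma).
\]
\end{lemma}

\begin{proof}
We may assume that $s<t$. Let $\eta>0$ be small, depending on $d$. If $\delta(x_s)\geq\eta$, then $x_s$ and $y_s$ lie in a compact set depending only on $d$. By \eqref{depth}, so do $x_\sigma$ and $y_\sigma$ for $\sigma\geq s$. Then $k(x_t,y_t)$ and $\Lambda$ are bounded in terms of $d$, and the inequality holds if $C(d)$ is large.

Suppose that $\delta(x_s)<\eta$, so that $s<\eta/c$. Join $x_s$ to $y_s$ by a piecewise smooth curve $\gamma$ of Kobayashi length at most $d+1$. By Lemma \ref{small}, if $\eta$ is small enough, then $\delta<t_1$ at $x$, at $y$ and along $\gamma$. We may also assume that $\gamma\subset B(x,r/4)$ and $|V(x)-V(y)|<c/2$.

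Set $a=V(x)$. For each $z\in\gamma$, the segment $z+\sigma a$, $0\leq\sigma\leq t-s$, consists of good points, so ($*$) applies to it and to its initial parts. It follows first that each curve $\gamma+\sigma a$ has length at most $4(d+1)$. By the triangle inequality we then have
\[
\max_{0\leq\sigma\leq t-s}k(z,z+\sigma a)\geq\Lambda-5(d+1)\qquad(z\in\gamma).
\]
Applying ($*$) once more, we find that $\gamma+(t-s)a$ has length at most
\[
4(d+1)\,2^{5(d+1)/R}\,2^{-\Lambda/R}.
\]
This curve joins $x_t$ to the point $y_s+(t-s)V(x)$, which lies in $B(y_t,c(t-s)/2)$. By \eqref{ball}, the Kobayashi distance from that point to $y_t$ is at most $\artanh\frac12<1$.
\end{proof}

\subsection{Proof of Theorem \ref{lipschitz}}

For $x,y\in\Omega$, let $T=T(x,y)$ be the least $t\in[0,t_1]$ with $k(x_t,y_t)\leq M$. It exists by the choice of $M$. Let $\Gamma(x,y)$ be the path which follows $x_t$ for $0\leq t\leq T$, then a geodesic from $x_T$ to $y_T$, and then $y_t$ back to $y$.

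Set $H(d)=1+C(d)+R\log_2C(d)$. If $k(x_s,y_s)\leq d$, then Lemma \ref{merge} gives
\begin{align}
k(x_t,y_t)&\leq H(d)\qquad\text{for }s\leq t\leq t_1,\label{h1}\\
k(x_s,x_t)&\leq H(d)\qquad\text{for }s\leq t\leq T(x,y).\label{h2}
\end{align}
For \eqref{h2}, note that $k(x_t,y_t)>2$ when $t<T$, which forces $2^{\Lambda/R}<C(d)$.

We claim that $\Gamma(x,y)$ lies within a uniformly bounded distance of $\Gamma(x,z)\cup\Gamma(z,y)$, for all $x,y,z\in\Omega$. The geodesic part of $\Gamma(x,y)$ has length at most $M$, so by symmetry it suffices to consider a point $x_t$ with $t\leq T(x,y)$. Let $s=\max\{T(x,z),T(z,y)\}$. There are three cases.
\begin{itemize}
\item If $t\leq T(x,z)$, then $x_t\in\Gamma(x,z)$.
\item If $T(x,z)<t\leq s$, then $z_t\in\Gamma(z,y)$, and $k(x_t,z_t)\leq H(M)$ by \eqref{h1}.
\item If $t>s$, then $k(x_s,y_s)\leq2H(M)$ by \eqref{h1}, and so $k(x_s,x_t)\leq H(2H(M))$ by \eqref{h2}. The point $x_s$ is covered by the first two cases.
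\end{itemize}
This proves the claim. Note also that if $k(x,y)\leq1$, then $T=0$ and $\Gamma(x,y)$ has length at most one.

We now use the following criterion of Masur--Schleimer, in the form given by Bowditch \cite[Proposition 3.1]{Bowditch}. Suppose that any two vertices $x,y$ of a connected graph lie in a given connected subgraph $\Gamma(x,y)$. Suppose that for some constant $C$, the subgraph $\Gamma(x,y)$ always lies in the $C$-neighbourhood of $\Gamma(x,z)\cup\Gamma(z,y)$, and has diameter at most $C$ when $x$ and $y$ are equal or adjacent. Then the graph is Gromov hyperbolic, and $\Gamma(x,y)$ is at uniformly bounded Hausdorff distance from any geodesic joining $x$ to $y$.

We apply this to the graph with vertex set $\Omega$ in which points at distance at most one are adjacent, and to the subgraphs spanned by our paths. The graph distance is $\lceil k\rceil$, and a $k$-geodesic sampled at unit steps is a geodesic of the graph. So $\Omega$ is Gromov hyperbolic, and the paths $\Gamma(x,y)$ are uniformly close to geodesics.

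It remains to identify the boundary; see \cite[Chapter III.H]{BH} for the standard facts used here. Fix $o\in\Omega$. The Gromov product $(x|y)_o$ differs by a bounded amount from the distance between $o$ and a geodesic joining $x$ to $y$, hence also from $k(o,\Gamma(x,y))$. We claim that along any sequence of pairs with $x,y\to b\Omega$,
\begin{equation}\label{product}
(x|y)_o\to\infty\quad\Longleftrightarrow\quad|x-y|\to0.
\end{equation}
If $(x|y)_o\to\infty$, then $\delta(x_T)\to0$, and so $T\to0$. By Lemma \ref{small} we have $|x_T-y_T|\to0$, and hence $|x-y|\to0$. Conversely, suppose that $|x-y|\to0$, and set $t=4|x-y|/c$. Eventually $|V(x)-V(y)|\leq c/4$, and then $|x_t-y_t|\leq ct/2$. By \eqref{ball} we get $k(x_t,y_t)<1$, so $T\leq t\to0$. By completeness $\Gamma(x,y)$ leaves every compact set, and $(x|y)_o\to\infty$.

By \eqref{product}, a sequence in $\Omega$ converges in the Gromov compactification if and only if it converges in $\overline\Omega$. Moreover, two such sequences have the same limit in one space if and only if they do in the other. Both spaces are compact and metrizable and contain $\Omega$ as a dense subset, so the identity extends to a homeomorphism between them. \qed

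\section{Lemmata}\label{lemmata}

The first lemma concerns the domains \eqref{hat}. As in \cite{DGZ}, \cite{KZ} and \cite{FW}, we bound the squeezing function from below by trapping the domain between two nearly equal models.

\begin{lemma}\label{fibre}
For every $\epsilon>0$ there is an $s<1$ with the following property. If $G$ is a bounded plane domain and $S_G(z_0)>s$, then $S_{\widehat G}(z_0,z')>1-\epsilon$ for all $z'$ with $(z_0,z')\in\widehat G$.
\end{lemma}

\begin{proof}
Let $f$ be a chart of size $s$ at $z_0$. The function $Q(z,w)=(f(z)-f(w))/(z-w)$ is holomorphic, symmetric and zero-free on $G\times G$, and $Q(z,z)=f'(z)$. If $\gamma$ is a loop at $z_0$, then $(\gamma,\gamma)$ is homotopic to the product of $(\gamma,z_0)$ and $(z_0,\gamma)$. So $f'\circ\gamma$ has even winding number, and $f'$ has a holomorphic square root. The Roper--Suffridge map $(z,z')\mapsto(f(z),\sqrt{f'(z)}\,z')$ takes $\widehat G$ biholomorphically onto $\widehat{f(G)}$. We may therefore assume that $z_0=0$ and $s\D\subset G\subset\D$. All limits below are taken as $s\to1$, and are uniform in $G$.

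In \eqref{rho} we may choose $h:s\D\to\D$ with $h(0)=0$ and $h'(0)\geq1$. By the Schwarz lemma $h$ tends to the identity locally uniformly. So $\rho_G\to1-|z|^2$ in $C^2$ on compact subsets of $\D$. Let $P$ be the affine holomorphic function, real at $0$, such that $2\re P$ is the first order Taylor polynomial of $\log\rho_G$ at $0$. Then $P\to0$ uniformly on $\D$. The map $(z,z')\mapsto(z,e^{-P(z)}z')$ takes $\widehat G$ onto
\[
W=\{(z,z'):z\in G,\ |z'|^2<\tilde\rho(z)\},\qquad\tilde\rho:=e^{-2\re P}\rho_G,
\]
and we have $\tilde\rho(0)=1$ and $d\tilde\rho(0)=0$.

Fix $0<\eta<1$. If $s$ is close to one, the $C^2$ convergence gives
\[
|\tilde\rho(z)-(1-|z|^2)|\leq\eta|z|^2\qquad\text{for }|z|^2\leq(1+\eta)^{-1}.
\]
On the rest of $G$ we have
\[
\tilde\rho(z)\leq e^{-2\re P(z)}(1-|z|^2)\leq1-(1-\eta)|z|^2,
\]
again if $s$ is close to one. With $E_\lambda:=\{\lambda|z|^2+|z'|^2<1\}$, these inequalities say that $E_{1+\eta}\subset W\subset E_{1-\eta}$. After multiplying $z$ by $\sqrt{1-\eta}$ we have
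\[
E_\lambda\subset W\subset\B^n,\qquad\lambda=\frac{1+\eta}{1-\eta}.
\]
Our point has become $(0,p)$ for some $p\in\B^{n-1}$. Let $\psi$ be an automorphism of $\B^{n-1}$ with $\psi(p)=0$. Then
\[
1-|\psi(z')|^2=\frac{(1-|p|^2)(1-|z'|^2)}{|1-\langle z',p\rangle|^2}.
\]
Hence the map
\[
(z,z')\mapsto\Big(\frac{\sqrt{1-|p|^2}\,z}{1-\langle z',p\rangle},\ \psi(z')\Big)
\]
is an automorphism of both $\B^n$ and $E_\lambda$, and it sends $(0,p)$ to the origin. So $S_W(0,p)\geq\lambda^{-1/2}$, which exceeds $1-\epsilon$ if $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{contraction}]
Note that (a) and (b) pass to subsegments. Let $f$ be a chart of size $\tanh R$ at $x+sa$. By \eqref{chart1} and (b), the map
\begin{equation}\label{translate}
u\mapsto f^{-1}(u)+\tau a\quad\text{takes }(\tanh^2R)\,\B^n\text{ into }\Omega
\end{equation}
whenever $\tau\in\Sigma$ and $\re\tau\leq Rt$. Together with \eqref{chart2} this gives
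\begin{equation}\label{monotone}
\kappa_\Omega(x+s'a;v)\leq(\tanh R)^{-2}\,\kappa_\Omega(x+sa;v)\qquad(0\leq s\leq s'\leq t).
\end{equation}
Here $(\tanh R)^{-2}\leq2$, since $R\geq1$. We will show that if $R$ is large enough, then
\begin{equation}\label{half}
\Lambda\geq R\quad\Longrightarrow\quad\kappa_\Omega(x+ta;v)\leq\tfrac12\kappa_\Omega(x;v).
\end{equation}
The lemma follows from this. Indeed, cut the segment each time it first reaches distance $R$ from the previous cut. This gives at least $\lfloor\Lambda/R\rfloor$ pieces to which \eqref{half} applies, and a last piece to which we apply \eqref{monotone}.

Suppose that \eqref{half} fails for a sequence $R_j\to\infty$, with domains, segments and vectors depending on $j$. Set $m=2n+4$. Cutting at distance $m$ instead, we get $N_j=\lfloor R_j/m\rfloor$ consecutive pieces, each with endpoints at distance $m$. By \eqref{monotone} and the failure of \eqref{half}, the length of the vector at the end of the last piece is at least a quarter of its initial length. So across one of the pieces the length is multiplied by at least $4^{-1/N_j}$. We keep only this piece, and call it $x_j+sa_j$, $0\leq s\leq t_j$. We normalize the vector $v_j$ by $\kappa_{\Omega_j}(x_j;v_j)=1$. Using \eqref{monotone} again, we have
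\begin{equation}\label{isometric}
\begin{gathered}
k_{\Omega_j}(x_j,x_j+t_ja_j)=m,\\
\kappa_{\Omega_j}(x_j+sa_j;v_j)\to1\quad\text{uniformly for }0\leq s\leq t_j.
\end{gathered}
\end{equation}

Let $f_j$ be a chart of size $\tanh R_j$ at $x_j$, rotated so that it maps $v_j$ to a positive multiple of $e=(1,0,\dots,0)$. This multiple tends to one by \eqref{chart2}. For $l=1,\dots,m$, let $\sigma_{j,l}\in(0,t_j]$ be the first time $s$ at which $k_{\Omega_j}(x_j,x_j+sa_j)=l$, and set
\[
\Phi_{j,l}(\tau,u):=f_j\big(f_j^{-1}(u)+\tau\sigma_{j,l}a_j\big).
\]
By \eqref{translate} these are holomorphic maps into $\B^n$, and their domains exhaust $\Sigma\times\B^n$. Passing to a subsequence, we may assume that $\Phi_{j,l}\to\Phi_l$ locally uniformly for each $l$. By \eqref{chart1} we have
\begin{equation}\label{level}
|\Phi_l(1,0)|=\tanh l,
\end{equation}
so $\Phi_l$ maps into $\B^n$ by the maximum principle.

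\emph{Step 1: $\Phi_l(\tau,0)$ does not depend on $\tau$.} Consider the discs $\varphi_\tau(\zeta)=\Phi_l(\tau,\zeta e)$. The function
\[
\tau\mapsto\kappa_{\B^n}(\varphi_\tau(0);\varphi_\tau'(0))
\]
is subharmonic on $\Sigma$, because $\kappa_{\B^n}$ is plurisubharmonic on the tangent bundle. It is at most one, and it equals one at $\tau=1$ by \eqref{chart2} and \eqref{isometric}. So it is identically one. By the equality case of the Schwarz lemma, each $\varphi_\tau$ is a linear disc followed by an automorphism of $\B^n$. In particular it extends continuously to $\overline\D$, and it maps $b\D$ into $b\B^n$. For fixed $\zeta\in b\D$, the map $\tau\mapsto\varphi_\tau(\zeta)$ is a bounded pointwise limit of holomorphic maps, so it is holomorphic. It takes values in the sphere, so it is constant. Taking the mean over $b\D$ gives the assertion.

\emph{Step 2: $\sigma_{j,l+1}/\sigma_{j,l}\to\infty$ for each $l<m$.} Otherwise a subsequence of these ratios converges to some $\tau\geq1$. Then $\Phi_{l+1}(1,0)=\Phi_l(\tau,0)=\Phi_l(1,0)$, which contradicts \eqref{level}.

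\emph{Step 3: there is no room for so many time scales.} Set $P_l=\Phi_l(1,\cdot):\B^n\to\B^n$, and let $l<l'$. Since translations commute, we have
\[
\Phi_{j,l}(1,\Phi_{j,l'}(1,u))=\Phi_{j,l'}(1,\Phi_{j,l}(1,u))=\Phi_{j,l'}(1+\sigma_{j,l}/\sigma_{j,l'},u)
\]
for each $u\in\B^n$ and all large $j$. By Step 2 we get in the limit
\begin{equation}\label{absorb}
P_l\circ P_{l'}=P_{l'}\circ P_l=P_{l'}\qquad(l<l').
\end{equation}
Let $F_l$ be the set of fixed points of $P_l$. By \eqref{absorb} we have $F_{l'}\subset P_{l'}(\B^n)\subset F_l$ for $l<l'$. So $F_1\supset\dots\supset F_{m-1}$ are non-empty. Each of them is the intersection of $\B^n$ with a complex affine subspace, by \cite[Theorem 8.2.3]{Rudin}. There are $2n+3$ of these sets and only $n+1$ possible dimensions, so $F_l=F_{l+1}=F_{l+2}$ for some $l$. Then $P_{l+1}(0)\in F_l=F_{l+2}$, and \eqref{absorb} gives
\[
P_{l+1}(0)=P_{l+2}(P_{l+1}(0))=P_{l+2}(0).
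\]
This contradicts \eqref{level}.
\end{proof}

\section{Some open problems}\label{problems}

The boundary in Theorem \ref{example} is not a continuous graph near the exceptional point. The proof of Theorem \ref{lipschitz}, on the other hand, needs an open cone of inward directions in order to vary $\tau$ holomorphically.

\begin{problem}
Suppose that $b\Omega$ is locally the graph of a continuous function. Does \eqref{limit} imply that $\Omega$ is Gromov hyperbolic?
\end{problem}

\begin{problem}
Can $\epsilon$ in Theorem \ref{lipschitz} be chosen independently of $L$?
\end{problem}

The only obstruction we have found is the topological one in Remark \ref{betti}. In the plane there is no other: a finitely connected domain satisfying \eqref{limit} has no isolated boundary points, so it is conformally equivalent to a smoothly bounded domain.

\begin{problem}
Let $n\geq2$. Is there a domain in $\C^n$ with finitely generated fundamental group, or even a contractible one, which satisfies \eqref{limit} and is not Gromov hyperbolic?
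\end{problem}

\end{document}
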